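\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\van}{\mathrm{van}}
\title{The integral Hodge structure of the variety\\
of flex lines to a cubic hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be the variety of pointed lines having triple contact with a
nonsingular cubic hypersurface $X$ of dimension $n\geq2$. We determine the
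whole integral cohomology of $Y$, with its Hodge structure and intersection
form, from the triple cover of projective space branched along $X$. For
$n=2$, where $Y$ is the resolved double cover branched along the Hessian,
Ikeda described a quotient of $H^{2}(Y,\Z)$ in terms of this triple cover.
We deduce an integral version of his theorem in every dimension, and we find
all Picard numbers of $Y$ for cubic surfaces.
\end{abstract}

\section{Introduction}
Let $F$ be a complex cubic form defining a nonsingular hypersurface
$X\subset\PP^{n+1}$ of dimension $n\geq2$. The flex lines of $X$ form a
nonsingular variety
$$
Y=\{(p,L)\mid\text{the line $L$ meets $X$ at $p$ with multiplicity $\geq3$}\}
$$
of dimension $2n-2$ \cite{i2}, and the pairs with $L\subset X$ form a divisor
$Y_{\infty}$ on it. For $n=2$, the surface $Y$ is the minimal resolution of
the double cover of $X$ branched along the Hessian, and $Y_{\infty}$ consists
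of $27$ curves $L^{+}$. A second variety attached to $X$ is the cyclic triple
cover $V\to\PP^{n+1}$ branched along $X$, with Galois group
$G=\langle\sigma\rangle$. Allcock, Carlson and Toledo \cite{act} used it to
uniformize the moduli space of cubic surfaces.

For cubic surfaces, Ikeda \cite[Theorem~5.8]{i1} related the two varieties by
an injection of Hodge structures
\begin{equation}\label{ik}
\Bigl(\bigwedge^{2}H^{3}(V,\Z)(1)\Bigr)^{G}\longrightarrow
\Bigl(H^{2}(Y,\Z)\Big/\sum_{L}\Z L^{+}\Bigr)_{\mathrm{free}},
\end{equation}
which has cokernel $\Z/2\Z$ and is bijective on the primitive parts. This
describes a quotient of rank $25$ of a lattice of rank $52$. He then studied
the period map of $Y$ in \cite{i3}, and gave a relation with rational
coefficients in arbitrary dimension in the report \cite{i4}. The rational
Hodge structure and the rational motive of the Fano variety of lines on $V$
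are also known in every dimension, by Galkin--Shinder \cite{gs} and Laterveer
\cite{lat}. The proof of the integral statement \eqref{ik}, however, depends
on results of Clemens--Griffiths \cite{cg} and Collino \cite{co} which are
special to cubic $3$-folds.

In this paper we determine $H^{*}(Y,\Z)$ for every $n\geq2$ and every
nonsingular $X$, without passing to a quotient. In place of $H^{n+1}(V,\Z)$
we use the Milnor lattice $M=H^{n+1}(V,X;\Z)$. Its Hodge structure is mixed,
but that of $\End_{G}(M)$ is pure. Let $\Herm(M)\subset\End_{G}(M)$ be the
group of self-adjoint elements, and let $N\subset H^{2n-2}(Y,\Z)$ be the part
generated by $H^{*}(X,\Z)$ and the Pl\"{u}cker class. We show that
$H^{*}(Y,\Z)$ is torsion free and agrees below the middle degree with the
cohomology of a projective bundle over $X$. In the middle degree we construct
an embedding of Hodge structures
\begin{equation}\label{main}
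H^{2n-2}(Y,\Z)\longrightarrow\Herm(M)\oplus N^{\vee},
\end{equation}
and we determine its image and the intersection form (Theorem~\ref{mt}). The
image is cut out by two explicit linear equations and, for even $n$, a
congruence modulo $2$. In particular,
\begin{equation}\label{perp}
N^{\perp}\simeq\{A=B+B^{*}\mid B\in\End_{G}(M),\ \tr A=\tr(\sigma A)=0\},
\end{equation}
with the form $\frac{(-1)^{n+1}}{6}\tr(AA')$. Here and below, Hodge
structures of even weight are twisted to have weight $0$. From \eqref{main}
we derive an exact sequence
$$
0\to\bigl(H^{2n-2}(Y,\Z)/H^{2n-4}(Y_{\infty},\Z)\bigr)_{\mathrm{free}}
\to\Herm\bigl(H^{n+1}_{\mathrm{prim}}(V,\Z)\bigr)\to\Z/2\Z\to0
$$
in every dimension (Theorem~\ref{quot}). The case $n=2$ gives back the
statement \eqref{ik}. For cubic surfaces, the Picard number of $Y$ is $28$
generically and $44$ for the Fermat cubic \cite[Section~6]{i1}. We show that
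its values are exactly $28$, $29$, $30$, $32$, $34$, $37$, $38$ and $44$
(Theorem~\ref{pic}).

Our proof does not use the lines on $V$. It rests on the observation that $Y$
parametrizes planes on the cubic $W=\{F(x)+F(y)=0\}$ which are stable under
the exchange of $x$ and $y$. The cohomology of $W$ is accessible by the join
construction of Sebastiani--Thom \cite{st} and Sakamoto \cite{sa}, and by the
method of Shioda--Katsura \cite{sk}. We pass from $W$ to $Y$ by two standard
devices, the Cayley trick and the projection of a quadric bundle from a
section.

Section~\ref{vl} compares $Y$ with the family $Q$ of polar quadrics of $X$.
Section~\ref{ml} collects the properties of $M$ that we need. In
Section~\ref{dbl} we compute the vanishing cohomology of $Q$ from that of
$W$. The main theorems are proved in Section~\ref{per}, and Section~\ref{ns}
treats Picard numbers.

\section{Varieties of lines and polar quadrics}\label{vl}
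Cohomology has coefficients in $\Z$ unless otherwise stated, and it is
identified with homology on compact complex manifolds. We set $E=\C^{n+2}$
and $\PP=\PP(E)$, and use the same letter for a point of $\PP$ and a vector
representing it. Let $T$ be the symmetric trilinear form with
$T(x,x,x)=F(x)$. The nonsingularity of $X$ means that $T(x,x,\cdot)\neq0$ for
$x\neq0$. We write $P_{k}(a_{1},\dots,a_{l})$ for the part of degree $k$ of
$\prod_{i}(1-a_{i})^{-1}$. If the dual of a rank $2$ bundle has Chern roots
$a_{1},a_{2}$, then the $(k+1)$-st power of the hyperplane class of the
associated $\PP^{1}$-bundle pushes forward to $P_{k}(a_{1},a_{2})$.

Let $Y_{1}$ be the variety of pairs $(p,L)$ with $p\in X\cap L$. It is a
$\PP^{n}$-bundle over $X$. Let $t$ be the hyperplane class of $X$, and define
$s\in H^{2}(Y_{1})$ so that $s+t$ is the Pl\"{u}cker class. We set
$$
N=H^{2n-2}(Y_{1})=\bigoplus_{i=0}^{n-1}H^{2i}(X)\,s^{n-1-i},
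$$
and denote by $N^{\perp}$ the orthogonal complement of its image in
$H^{2n-2}(Y)$. If $L$ is spanned by $p$ and $v$, then $Y\subset Y_{1}$ has
the equations $T(p,p,v)=T(p,v,v)=0$. We also consider
$$
Q=\{(p,q)\in X\times\PP\mid T(p,q,q)=0\}.
$$
It contains the diagonal $\Delta\simeq X$. Let $u$ be the hyperplane class of
the second factor.

\begin{lemma}\label{bl}
The varieties $Q$ and $Y$ are nonsingular of dimensions $2n$ and $2n-2$. The
blow-up $R$ of $Q$ along $\Delta$ is isomorphic to the blow-up of $Y_{1}$
along $Y$.
\end{lemma}
\begin{proof}
At a singular point of $Q$ we would have $T(p,q,\cdot)=0$ and
$T(q,q,\cdot)=-\mu^{2}T(p,p,\cdot)$ for some $\mu\in\C$. Then
$T(q\pm\mu p,q\pm\mu p,\cdot)=0$. Hence $q\pm\mu p=0$ for both signs, which
contradicts $q\neq0$.

The blow-up of $X\times\PP$ along $\Delta$ is the $\PP^{1}$-bundle
$$
\hat{R}=\{(p,L,q)\mid(p,L)\in Y_{1},\ q\in L\}
$$
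over $Y_{1}$, and its exceptional divisor $D$ is the section $q=p$. For
$q=a_{0}p+a_{1}v$ we have
$$
T(p,q,q)=a_{1}\bigl(2a_{0}T(p,p,v)+a_{1}T(p,v,v)\bigr),
$$
so the second factor defines $R$ in $\hat{R}$. Since $R$ is nonsingular, the
two equations of $Y$ have independent differentials along $Y$, and $R$ is the
blow-up along $Y$.
\end{proof}

In particular $[Y]=(2t+s)(t+2s)$ on $Y_{1}$. Since $Q$ is an ample divisor,
the Lefschetz theorem shows that $H^{*}(Q)$ is torsion free, and that
$H^{i}(X\times\PP)\to H^{i}(Q)$ is bijective for $i<2n$ and injective with
torsion free cokernel for $i=2n$. Let $H_{\van}(Q)\subset H^{2n}(Q)$ be the
orthogonal complement of $H^{2n}(X\times\PP)$. It is the kernel of the Gysin
map to $X\times\PP$. The lines $\{p\}\times L\subset Q$ for $(p,L)\in Y$
define a cylinder map and its transpose
$$
\kappa:H^{2n-2}(Y)\longrightarrow H^{2n}(Q),\qquad
\kappa^{\vee}:H^{2n}(Q)\longrightarrow H^{2n-2}(Y).
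$$

\begin{proposition}\label{yq}
\begin{enumerate}
\item $H^{*}(Y)$ is torsion free, and $H^{i}(Y_{1})\to H^{i}(Y)$ is bijective
for $i<2n-2$.
\item The kernel and the cokernel of $N\to H^{2n-2}(Y)$ are isomorphic to
those of $H^{2n}(X\times\PP)\oplus\Z\Delta\to H^{2n}(Q)$.
\item $\kappa$ maps $N^{\perp}$ isomorphically onto
$H_{\van}(Q)\cap\Delta^{\perp}$, and $\kappa z\cdot\kappa z'=-z\cdot z'$ for
$z\in N^{\perp}$ and $z'\in H^{2n-2}(Y)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $j:H^{i}(Y)\to H^{i+2}(R)$ be the injection given by the exceptional
divisor of $R\to Y_{1}$. The formulas for blow-ups and projective bundles
give
\begin{align*}
H^{i+2}(\hat{R})&=H^{i+2}(Y_{1})\oplus D\,H^{i}(Y_{1})
=H^{i+2}(X\times\PP)\oplus\bigoplus_{a=1}^{n}D^{a}H^{i+2-2a}(X),\\
H^{i+2}(R)&=H^{i+2}(Y_{1})\oplus jH^{i}(Y)
=H^{i+2}(Q)\oplus\bigoplus_{a=1}^{n-1}D^{a}H^{i+2-2a}(X).
\end{align*}
Hence $H^{*}(Y)$ is torsion free. The divisor $D$ has degree $1$ on the lines
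contracted by $R\to Y_{1}$. So $Dv$ restricts to $-j(v|_{Y})$ modulo
$H^{*}(Y_{1})$, and $H^{i+2}(\hat{R})\to H^{i+2}(R)$ has the same kernel and
cokernel as $H^{i}(Y_{1})\to H^{i}(Y)$. In the last decomposition, the
component of $D^{n}|_{R}$ in $H^{2n}(Q)$ is $\pm\Delta$. This proves (1) and
(2).

Both decompositions of $H^{2n}(R)$ are orthogonal, and
$jz\cdot jz'=-z\cdot z'$. The orthogonal complement of $H^{2n}(\hat{R})$ in
$H^{2n}(R)$ is therefore equal both to $j(N^{\perp})$ and to
$H_{\van}(Q)\cap\Delta^{\perp}$. Since $\kappa$ is $j$ followed by the
projection to $H^{2n}(Q)$, we obtain (3).
\end{proof}

\begin{lemma}\label{kv}
We have $\kappa^{\vee}(xu^{k})=xP_{k-1}(t,s)$ for $x\in H^{2n-2k}(X)$, and
$\kappa^{\vee}(\Delta)=P_{n-1}(t,t,-2t,s)$.
\end{lemma}
\begin{proof}
The first formula is the push-forward from the universal line over $Y$. The
inverse image of $\Delta$ in the universal line is the section $q=p$. Its
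excess bundle is $\mathcal{K}\otimes\mathcal{O}(t)$, where $\mathcal{K}$ has
fiber $\Ker T(p,p,\cdot)/\langle p,v\rangle$. This bundle $\mathcal{K}$ has
rank $n-1$ and total Chern class $\bigl((1+2t)(1-t)(1-s)\bigr)^{-1}$. The
excess intersection formula \cite[Theorem~6.3]{f} gives
$\kappa^{\vee}(\Delta)=\sum_{i}c_{i}(\mathcal{K})t^{n-1-i}$, as asserted.
\end{proof}

\section{Milnor lattices of cubic forms}\label{ml}
Let $V=\{F(x)=x_{n+2}^{3}\}$ and $U=V\setminus X=\{x\in E\mid F(x)=1\}$. The
generator $\sigma$ acts on $E$ as $\omega=e^{2\pi i/3}$. By \cite{m}, $U$ has
the homotopy type of a bouquet of $2^{n+2}$ spheres of dimension $n+1$. We
set
$$
M=H_{n+1}(U)\simeq H^{n+1}(V,X),\quad
H_{X}=H^{n}_{\mathrm{prim}}(X),\quad H_{V}=H^{n+1}_{\mathrm{prim}}(V).
$$
The cup products $\langle\ ,\ \rangle$ on $H_{X}$ and $H_{V}$ have
discriminant $\pm1$ or $\pm3$, and $H^{n}(X)/H^{n}(\PP)$ is the dual lattice
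$H_{X}^{\vee}\subset H_{X,\Q}$. The sequence of the pair $(V,X)$ reads
$$
0\longrightarrow H_{X}^{\vee}\overset{\tau}{\longrightarrow}M
\longrightarrow H_{V}\longrightarrow0,
$$
where $\tau$ is the tube map. Since $V/G=\PP$, we have $H_{V}^{G}=0$. Thus
$M^{G}=\tau(H_{X}^{\vee})$, the group $H_{V}$ is a free $\Z[\omega]$-module,
and $M_{\Q}=H_{X,\Q}\oplus H_{V,\Q}$ as mixed Hodge structures. An element
$A$ of
$$
\mathcal{E}=\End_{G}(M)
$$
has components $A_{X}$ and $A_{V}$ on these two summands, so $\mathcal{E}$ is
a pure Hodge structure of weight $0$. Let $A^{*}\in\mathcal{E}_{\Q}$ be
obtained by taking the adjoint of each component for the cup product.

Let $\Sigma\subset E$ be the unit sphere and
$\Sigma_{+}=\{x\in\Sigma\mid F(x)\in\mathbf{R}_{\geq0}\}$. Radial projection
identifies $U$ with the interior of $\Sigma_{+}$. For a cycle $x$ on $X$, the
class $\tau x$ is represented by the inverse image of $x$ under the Hopf map
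$\partial\Sigma_{+}\to X$. Since $\sigma$ acts freely on $\Sigma_{+}$, the
Lefschetz fixed point formula gives $\tr(\sigma|M)=(-1)^{n}$. Hence the rank
$d$ of $H_{V}$ over $\Z[\omega]$ and the rank $r$ of $H_{X}$ are
\begin{equation}\label{rk}
d=\frac{2^{n+2}-(-1)^{n}}{3},\qquad r=d+(-1)^{n}.
\end{equation}

For a cycle $y$ in the interior of $\Sigma_{+}$, let $y^{-}$ be its image
under the antipodal map. It is disjoint from $\Sigma_{+}$, because $F$ has
odd degree. We define $b(x,y)$ to be the linking number of $x$ and $y^{-}$ in
$\Sigma$, that is, the intersection number of the cones over them. This is a
variant of the Seifert form. In what follows, a sign $\pm$ depends only on
$n$, and $\theta=\sigma-\sigma^{-1}$.

\begin{lemma}\label{sf}
The form $b$ on $M$ is unimodular, $G$-invariant and $(-1)^{n}$-symmetric. We
have $b(x,y)=\pm3\langle x,y\rangle$ on $H_{X,\Q}$ and
$b(x,\theta y)=\pm\langle x,y\rangle$ on $H_{V,\Q}$. In particular, $A^{*}$
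is the adjoint of $A$ for $b$, and $\mathcal{E}$ is stable under $*$.
\end{lemma}
\begin{proof}
The complement of $\Sigma_{+}$ retracts by deformation onto the antipodal
image of its interior, so $b$ is unimodular by Alexander duality. Scalars of
modulus $1$ preserve the orientation of $\Sigma$, which gives the invariance
and the symmetry. By invariance, the two summands of $M_{\Q}$ are orthogonal.

Up to sign, the intersection number of $x$ and $y$ in $U$ is the difference
of the linking numbers of $x$ with the two push-offs $e^{\pm\pi i/3}y$. Since
$e^{\pm\pi i/3}=-\omega^{\mp1}$, it equals $\pm b(x,\theta y)$.

Finally, let $x,y\in H_{X}$. The cycle $x$ bounds a chain $\Gamma$ in $\PP$,
and the inverse image of $\Gamma$ in $\Sigma$ has boundary $\pm\tau x$.
Represent $\tau y$ by a tube in $U$. The projection of $(\tau y)^{-}$ to
$\PP$ is three times a tube over $y$ in $\PP\setminus X$, and the latter tube
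has intersection number $\pm\langle x,y\rangle$ with $\Gamma$. Hence
$b(\tau x,\tau y)=\pm3\langle x,y\rangle$.
\end{proof}

We identify $M\otimes M$ with $\End(M)$ by $(x\otimes y)(v)=b(y,v)x$. Then
$(M\otimes M)^{G}=\mathcal{E}$, the adjoint of $x\otimes y$ is
$(-1)^{n}y\otimes x$, and $b\otimes b$ becomes the form $\tr(AB^{*})$.

Let $\Herm(M)\subset\mathcal{E}$ and $\Herm(H_{V})\subset\End_{G}(H_{V})$ be
the groups of self-adjoint elements. On $\Herm(H_{V})$ the trace
$\tr_{\omega}$ over $\Z[\omega]$ takes values in $\Z$. For $A\in\Herm(M)$ we
have
\begin{equation}\label{trs}
\tr A=\tr A_{X}+2\tr_{\omega}A_{V},\qquad
\tr(\sigma^{\pm1}A)=\tr A_{X}-\tr_{\omega}A_{V}.
\end{equation}
We call $A\in\Herm(M)$ \emph{even} if the integer $\langle A_{X}x,x\rangle$
is even for all $x\in H_{X}$. For odd $n$ this integer is always $0$.

\begin{lemma}\label{alg}
\begin{enumerate}
\item $A\in\Herm(M)$ is even if and only if $A=B+B^{*}$ for some
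$B\in\mathcal{E}$.
\item There is an even $A$ with $\tr A=0$ and $\tr(\sigma A)=3$.
\item The image of $\Herm(M)\to\Herm(H_{V})$ contains $2\Herm(H_{V})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Clearly $B+B^{*}$ is even. Since $2A=A+A^{*}$, it is enough to prove the
converse over $\Z[1/3]$. There $M=H_{X}\oplus H_{V}$ and $H_{X}$ is
unimodular. On $H_{V}$ we take $B_{V}=-\sigma A_{V}$. On $H_{X}$ the form
$\langle A_{X}x,y\rangle$ is even symmetric or alternating, according to the
parity of $n$. So it can be written as $\beta(x,y)+(-1)^{n}\beta(y,x)$, and
we define $B_{X}$ by $\langle B_{X}x,y\rangle=\beta(x,y)$.

(2) Set $\nu=1+\sigma+\sigma^{2}$. We claim that $1$ and $\nu$ are linearly
independent in $\End(M)$ modulo every prime. For a prime other than $3$, this
holds because $\nu$ has both eigenvalues $0$ and $3$. Modulo $3$ the element
$\nu$ is nilpotent, so a dependence would give $\nu/3\in\End(M)$. Then
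$M^{G}$ would be an orthogonal direct summand of $M$. This is impossible,
because $b$ has discriminant $\pm3^{r}$ or $\pm3^{r-1}$ on $M^{G}$, and
$r\geq6$. By the claim, there is $B_{0}\in\End(M)$ with $\tr B_{0}=0$ and
$\tr(\nu B_{0})=1$. We take $B=\sum_{g\in G}gB_{0}g^{-1}$ and $A=B+B^{*}$.

(3) For a free $\Z[\omega]$-module $H$ of finite rank, the map
$$
\Hom_{\Z}(H,\Z)\longrightarrow\Hom_{\Z[\omega]}(H,\Z[\omega]);\quad
\varphi\longmapsto\tilde{\varphi},\qquad
\tilde{\varphi}(v)=\theta^{-1}\sum_{k=0}^{2}\varphi(\omega^{-k}v)\omega^{k},
$$
is bijective, as one checks for $H=\Z[\omega]$. We apply this to
$H=H_{V}^{\vee}$. Let $x,y\in M$ have images $\bar{x},\bar{y}\in H_{V}$, and
let $\varphi=\langle\bar{y},\cdot\rangle$. By Lemma~\ref{sf}, the element
$B=\sum_{g}gx\otimes gy$ of $\mathcal{E}$ satisfies
$B_{V}(v)=\pm\tilde{\varphi}(v)\bar{x}$. Hence every element of
$\Hom_{G}(H_{V}^{\vee},H_{V})$ lifts to $\mathcal{E}$. Now $A'\in\Herm(H_{V})$
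preserves $H_{V}^{\vee}$, and it acts on the cyclic group
$H_{V}^{\vee}/H_{V}$ as an integer $a$. So $A'-a$ lifts to $\mathcal{E}$, and
therefore $A'$ has a lift $B\in\mathcal{E}$. Then $B+B^{*}$ lifts $2A'$.
\end{proof}

\section{The sum of two copies of a cubic form}\label{dbl}
Let $W\subset\PP(E\oplus E)$ be the nonsingular cubic $F(x)+F(y)=0$, of
dimension $2n+2$. Let $h$ be its hyperplane class, and let $\iota$ be the
involution $[x:y]\mapsto[y:x]$. We write $\deg c=c\cdot h^{n+1}$ for
$c\in H^{2n+2}(W)$. The cubic $W$ contains the disjoint linear spaces
$$
\Pi_{k}=\{[\omega^{k}v:-v]\mid v\in E\setminus\{0\}\}\qquad(k=0,1,2).
$$
For $x,y\in H_{X}$, let $J(x,y)\in H^{2n+2}(W)$ be the class of the
projective join of the cycles $x\subset\PP(E\oplus0)$ and
$y\subset\PP(0\oplus E)$. It has degree $0$, because $x$ bounds in $\PP$.

\begin{proposition}\label{th}
There is a surjective homomorphism of Hodge structures
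$\Theta:H^{2n+2}(W)\to\mathcal{E}$ with kernel $\Z h^{n+1}$, under which
$\iota$ corresponds to $*$ and $\sigma\times1$ corresponds to multiplication
by $\sigma$. For $A=\Theta c$, $A'=\Theta c'$ and $x\in H_{X}$, we have
\begin{align}
(-1)^{n+1}\tr(AA'^{*})&=3\,c\cdot c'-\deg c\,\deg c',\label{t1}\\
\tr(\sigma^{-k}A)&=c\cdot(3\Pi_{k}-h^{n+1}),\label{t2}\\
\langle A_{X}x,x\rangle&=\pm\,c\cdot J(x,x).\label{t3}
\end{align}
\end{proposition}
\begin{proof}
We apply Section~\ref{ml} to the form $F(x)+F(y)$, and mark the resulting
objects with an index $W$. The topological join of cycles in $\Sigma_{+}$
gives a map $M\otimes M\to M_{W}$. The cone over a join is the product of the
cones. Hence $b_{W}$ pulls back to $\pm b\otimes b$, and $\iota$ acts by
$x\otimes y\mapsto(-1)^{n}y\otimes x$. Since $b\otimes b$ is unimodular and
the ranks agree, the map is an isomorphism; this is the join theorem of
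\cite{st,sa}. Thus $\tau_{W}$ maps $H^{2n+2}(W)$ onto
$M_{W}^{G}=\mathcal{E}$, with kernel $\Z h^{n+1}$ and with the stated
equivariance.

The class $\tau_{W}\Pi_{0}$ is the unit sphere of the antidiagonal in
$E\oplus E$. Intersecting the antidiagonal with a product of cones, we find
$b_{W}(\tau_{W}\Pi_{0},x\otimes y)=\pm b(x,y)$. Hence $\tau_{W}\Pi_{0}=\pm1$
in $\mathcal{E}$. We define $\Theta=\pm\tau_{W}$, with the sign for which
$\Theta\Pi_{k}=(-1)^{n+1}\sigma^{k}$. Lemma~\ref{sf} for $W$ gives \eqref{t1}
up to a sign, and the sign is determined by $\Pi_{0}\cdot\Pi_{1}=0$ and
$\tr\sigma=(-1)^{n}$. Taking $c'=\Pi_{k}$ gives \eqref{t2}. The inverse image
of a projective join under the Hopf map is the topological join of the
inverse images. So $\Theta J(x,y)=\pm\tau x\otimes\tau y$, and \eqref{t3}
follows from \eqref{t1} and Lemma~\ref{sf}.

It remains to compare the Hodge structures. By Lemma~\ref{sf}, the
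identification
$$
\mathcal{E}_{\Q}=(H_{X}\otimes H_{X})_{\Q}\oplus(H_{V}\otimes H_{V})^{G}_{\Q}
$$
respects them. On the first summand $\Theta$ has the right inverse $\pm J$,
which is given by an algebraic correspondence. For the second summand we use,
as in \cite{sk}, the curve $C=\{a_{1}^{3}+a_{2}^{3}=1\}\subset\C^{2}$ and the
morphism
$$
\mu:U\times U\times C\longrightarrow U_{W};\quad
(x,y,a_{1},a_{2})\longmapsto(a_{1}x,a_{2}y).
$$
Let $\alpha\subset C$ be the real arc from $(1,0)$ to $(0,1)$, and let
$\sigma_{i}$ multiply $a_{i}$ by $\omega$. For cycles $x,y$ on $U$, the image
of $x\times y\times\sigma_{1}^{k}\sigma_{2}^{l}\alpha$ is the join of
$\sigma^{k}x$ and $\sigma^{l}y$. The chain
$$
\zeta=(1+\sigma_{1}\sigma_{2}+\sigma_{1}^{2}\sigma_{2}^{2})
(1-\sigma_{1})(1-\sigma_{2})\alpha
$$
is a cycle invariant under $\sigma_{1}\sigma_{2}$. The quotient of $C$ by
$\sigma_{1}\sigma_{2}$ is $\PP^{1}$ minus three points, so $\zeta$ lies in a
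Hodge substructure of $H_{1}(C,\Q)$ of type $(-1,-1)$. For
$v\in(H_{V}\otimes H_{V})^{G}_{\Q}$ we have $\mu_{*}(v\times\zeta)=\pm9v$,
because $(1-\omega)(1-\bar{\omega})=3$. Hence the inclusion of the second
summand in $M_{W,\Q}$ is a homomorphism of mixed Hodge structures up to a
Tate twist. The same holds for the tube map $\tau_{W}$, and the assertion
follows.
\end{proof}

We now use the coordinates $x=p+q$, $y=p-q$, and write $[p;q]$ for the
corresponding point. The equation of $W$ becomes
$$
F(p)+3T(p,q,q)=0.
$$
The fixed locus of $\iota$ consists of $\Pi_{0}=\{p=0\}$ and
$X_{0}=W\cap\{q=0\}\simeq X$. For $(p,q)\in Q$, the line
$\{[a_{0}p;a_{1}q]\}$ lies on $W$ and is stable under $\iota$. These lines
form a $\PP^{1}$-bundle $\mathcal{L}\to Q$, which defines a cylinder map and
its transpose
$$
\gamma:H^{2n}(Q)\longrightarrow H^{2n+2}(W),\qquad
\gamma^{\vee}:H^{2n+2}(W)\longrightarrow H^{2n}(Q).
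$$
The image of $\gamma$ is fixed by $\iota$, so $\Theta\gamma$ takes values in
$\Herm(M)$.

\begin{lemma}\label{tq}
For $w\in H^{2n}(Q)$ and $A=\Theta\gamma w$, we have
$$
\tr A=2w\cdot P_{n}(t,-2u),\qquad
\tr(\sigma A)=w\cdot\bigl(3\Delta-P_{n}(t,u)\bigr).
$$
\end{lemma}
\begin{proof}
We have $\gamma^{\vee}(h^{n+1})=P_{n}(t,u)$. The inverse image of $\Pi_{0}$
in $\mathcal{L}$ is the section $a_{0}=0$. Its excess bundle is
$\mathcal{K}\otimes\mathcal{O}(u)$, where $\mathcal{K}$ has fiber
$\Ker T(\cdot,q,q)/\langle p\rangle$, rank $n$, and total Chern class
$\bigl((1+2u)(1-t)\bigr)^{-1}$. Hence
$\gamma^{\vee}(\Pi_{0})=P_{n}(t,u,-2u)$.

Away from the fixed locus, $\mathcal{L}$ embeds in $W$ as the divisor
$F(p)=0$. The space $\Pi_{1}$ misses the fixed locus, and $q$ is proportional
to $p$ on it. So $\Pi_{1}$ meets $\mathcal{L}$ transversally in a section
over $\Delta$, and $\gamma^{\vee}(\Pi_{1})=\Delta$. The lemma follows from
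\eqref{t2}, \eqref{trs} and the identity
\begin{equation}\label{id}
\frac{3}{1+2u}-1=\frac{2(1-u)}{1+2u}.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{par}
Suppose that $n=2m$, and let $f\in H^{2n}(Q)$ be the class of a fiber of
$Q\to X$. If $w\cdot f=0$ and $A=\Theta\gamma w$, then
$$
\langle A_{X}x,x\rangle\equiv w\cdot xu^{m}\pmod 2\qquad(x\in H_{X}).
$$
\end{lemma}
\begin{proof}
Both sides are additive in $x$ modulo $2$, and $H_{X}$ is generated by
vanishing cycles. So we may assume that $x$ is the class of an embedded
$n$-sphere $S\subset X$. By \eqref{t3}, it suffices to show that
$\gamma^{\vee}J(x,x)\equiv xu^{m}$ modulo $2$ and $f$.

We use $\iota$-equivariant cohomology with coefficients in $\mathbf{F}_{2}$.
Its coefficient ring is $\mathbf{F}_{2}[\varepsilon]$, with
$\deg\varepsilon=1$. The join of $S$ with itself is the image of a
$\PP^{1}$-bundle over $S\times S$ under an equivariant map. This gives an
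equivariant lift $\tilde{J}$ of $J(x,x)$. Over a neighborhood of the fixed
locus the map is an embedding, and its image meets each of $X_{0}$ and
$\Pi_{0}$ cleanly in a copy of $S$. The restriction of $\tilde{J}$ to either
component is thus the Gysin image from $S$ of the equivariant Euler class of
the $(-1)$-eigenbundle of the normal bundle of the join (cf.\
\cite[\S3]{q}). This eigenbundle has real rank $n+2$ for $X_{0}$ and $n$ for
$\Pi_{0}$. The sphere $S$ has cohomology only in degrees $0$ and $n$, and its
class in $\Pi_{0}\simeq\PP$ is zero. Therefore
$$
\tilde{J}|_{X_{0}}=x\varepsilon^{n+2}+a[\mathrm{pt}]\varepsilon^{2},\qquad
\tilde{J}|_{\Pi_{0}}=a'h^{n+1}
$$
for some $a,a'\in\mathbf{F}_{2}$.

The involution acts on $\mathcal{L}\to Q$ with two fixed sections, whose
normal bundles have equivariant Euler class $\varepsilon^{2}+t+u$. For any
equivariant class on $\mathcal{L}$, the difference of its restrictions to the
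two sections is this Euler class times its push-forward. Indeed, this holds
for the basis over $H^{*}(Q,\mathbf{F}_{2})[\varepsilon]$ formed by $1$ and
the class of a fixed section. Hence
$$
(\varepsilon^{2}+t+u)\,\gamma^{\vee}\tilde{J}
=x\varepsilon^{2m+2}+af\varepsilon^{2}+a'u^{n+1}.
$$
We carry out the division by the monic polynomial $\varepsilon^{2}+t+u$ and
set $\varepsilon=0$ in the quotient. This gives
$\gamma^{\vee}J(x,x)\equiv x(t+u)^{m}+af$, and we conclude by $tx=0$.
\end{proof}

\begin{proposition}\label{qw}
The map $\Theta\gamma$ induces an isomorphism
$$
H_{\van}(Q)\simeq\{A\in\Herm(M)\mid A\text{ is even},\ \tr A=0\}.
$$
If $w\in H_{\van}(Q)$ and $w'\in H^{2n}(Q)$ have images $A$ and $A'$, then
$$
w\cdot w'=\frac{(-1)^{n}}{6}\tr(AA'),\qquad
w\cdot\Delta=\frac{1}{3}\tr(\sigma A).
$$
\end{proposition}
\begin{proof}
Let $\hat{\PP}$ be the blow-up of $\PP(E\oplus E)$ along $\{p=0\}$ and
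$\{q=0\}$. It is the $\PP^{1}$-bundle over $\PP\times\PP$ formed by the lines
$\{[a_{0}p;a_{1}q]\}$. The blow-up $\beta:\tilde{W}\to W$ along
$X_{0}\sqcup\Pi_{0}$ is the hypersurface
$$
a_{0}^{2}F(p)+3a_{1}^{2}T(p,q,q)=0
$$
in $\hat{\PP}$. Its exceptional divisors are $D_{X}\simeq X\times\PP$ and
$D_{\Pi}\simeq\{T(p,q,q)=0\}\subset\PP\times\PP$. The equation is linear in
$a_{0}^{2}$ and $a_{1}^{2}$. So the quotient $\bar{W}=\tilde{W}/\iota$ is the
blow-up of $\PP\times\PP$ along $Q$, and its exceptional divisor pulls back
to $\mathcal{L}$ under $\pi:\tilde{W}\to\bar{W}$. This exceptional divisor
defines an isomorphism $j$ from $H^{2n}(Q)$ onto the orthogonal complement of
$H^{2n+2}(\PP\times\PP)$ in $H^{2n+2}(\bar{W})$. The map
$\tilde{\gamma}=\pi^{*}j$ is injective, and
$$
\gamma=\beta_{*}\tilde{\gamma},\qquad
\tilde{\gamma}w\cdot\tilde{\gamma}w'=-2\,w\cdot w'.
$$
The divisor $\mathcal{L}$ meets each of $D_{X}$ and $D_{\Pi}$ transversally
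in a copy of $Q$. Hence the restrictions of $\tilde{\gamma}w$ to these
divisors are the Gysin images of $w$.

Let $\Lambda\subset H^{2n+2}(W)$ be the orthogonal complement of $h^{n+1}$
and $\Pi_{0}$. If $\tr\Theta c=0$, then $3$ divides $\deg c$ by \eqref{t2},
so $c$ is congruent modulo $\Z h^{n+1}$ to a unique element of $\Lambda$.
Thus
\begin{equation}\label{lam}
\Theta:\Lambda\simeq\{B\in\mathcal{E}\mid\tr B=0\}.
\end{equation}

Let $w\in H_{\van}(Q)$. Its Gysin image in $D_{X}$ vanishes by definition.
Its Gysin image in $D_{\Pi}$ vanishes too, because $D_{\Pi}$ is a projective
bundle over $\Pi_{0}$ whose cohomology is generated by $t$ and $u$. So
$\tilde{\gamma}w$ comes from
$H^{*}(\tilde{W},D_{X}\sqcup D_{\Pi})=H^{*}(W,X_{0}\sqcup\Pi_{0})$. It
follows that $\tilde{\gamma}w=\beta^{*}\gamma w$ and
$\gamma w\cdot\Pi_{0}=0$. Also $\deg\gamma w=w\cdot P_{n}(t,u)=0$. Therefore
$\gamma$ embeds $H_{\van}(Q)$ in $\Lambda$, and
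$\gamma w\cdot\gamma w'=-2w\cdot w'$ for all $w'$. The two formulas now
follow from \eqref{t1} and Lemma~\ref{tq}. By \eqref{lam} and
Lemma~\ref{par}, the map $\Theta\gamma$ is injective on $H_{\van}(Q)$, and
its values there are even and have trace $0$.

Conversely, let $A$ be even with $\tr A=0$. Write $A=B+B^{*}$ by
Lemma~\ref{alg}. Then $\tr B=0$, so $B=\Theta c$ with $c\in\Lambda$. The
class $c$ restricts to zero on $\Pi_{0}$, and also on $X_{0}$ for reasons of
degree. Now $H^{2n+2}(\hat{\PP})$ is spanned by $h^{n+1}$ and classes
supported on the exceptional divisors. Hence $\beta^{*}c$ is orthogonal to
it, and in particular to $H^{2n+2}(\PP\times\PP)$. So
$\pi_{*}\beta^{*}c=jw$ for some $w\in H^{2n}(Q)$, and
$\tilde{\gamma}w=\beta^{*}(c+\iota c)$. Restricting to $D_{X}$, we see that
$w\in H_{\van}(Q)$. Finally $\Theta\gamma w=B+B^{*}=A$.
\end{proof}

\section{Periods of the variety of flex lines}\label{per}
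The composition $\gamma\kappa$ is the cylinder map of the family of planes on
$W$ spanned by $[p;0]$ and $[0;L]$, for $(p,L)\in Y$. We set
$$
\Xi=\Theta\gamma\kappa:H^{2n-2}(Y)\longrightarrow\Herm(M),
$$
and define two classes in $N$ by
$$
\xi=P_{n-1}(t,-2t,s),\qquad\eta=P_{n-1}(t,-2t,s,-2s).
$$
We give $N$ the form $(v,v')\mapsto\int_{Y_{1}}vv'(2t+s)(t+2s)$. For
$A\in\Herm(M)$, let $A^{0}\in\Herm(M)_{\Q}$ be the element whose components
are the trace free parts of $A_{X}$ and $A_{V}$.

\begin{theorem}\label{mt}
Let $X$ be any nonsingular cubic hypersurface of dimension $n\geq2$.
\begin{enumerate}
\item $H^{*}(Y,\Z)$ is torsion free. The restriction
$H^{i}(Y_{1},\Z)\to H^{i}(Y,\Z)$ is bijective for $i<2n-2$, and for $i=2n-2$
it embeds $N$ as a primitive nondegenerate sublattice.
\item The map $z\mapsto(\Xi z,\ (v\mapsto z\cdot v))$ is an isomorphism of
Hodge structures from $H^{2n-2}(Y,\Z)$ onto the group of pairs
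$(A,\lambda)\in\Herm(M)\oplus N^{\vee}$ such that
\begin{equation}\label{c1}
\tr(\sigma A)=2\lambda(\xi),\qquad\tr_{\omega}A_{V}=-2\lambda(\eta),
\end{equation}
and, if $n$ is even,
\begin{equation}\label{c2}
\langle A_{X}x,x\rangle\equiv\lambda(xs^{n/2-1})\pmod2
\quad\text{for all }x\in H_{X}.
\end{equation}
\item The intersection form is
$$
(A,\lambda)\cdot(A',\lambda')=\frac{(-1)^{n+1}}{6}\tr(A^{0}A'^{0})
+\lambda\cdot\lambda',
$$
where $\lambda\cdot\lambda'$ is the rational form on $N^{\vee}$ dual to the
form on $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{alg}(2) and Proposition~\ref{qw}, there is $w\in H_{\van}(Q)$
with $w\cdot\Delta=1$. So $\Delta$ is a primitive element of the free group
$H^{2n}(Q)/H^{2n}(X\times\PP)$. Proposition~\ref{yq} now gives (1), except
for the nondegeneracy.

By Propositions~\ref{yq}(3) and~\ref{qw}, the map $\Xi$ identifies
$N^{\perp}$ with the group of even $A$ satisfying $\tr A=\tr(\sigma A)=0$.
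This is \eqref{perp}. The same propositions give
\begin{equation}\label{form}
z\cdot z'=\frac{(-1)^{n+1}}{6}\tr(\Xi z\,\Xi z')
\qquad(z\in N^{\perp},\ z'\in H^{2n-2}(Y)).
\end{equation}
By \eqref{trs}, $\Xi(N^{\perp})$ spans the space of self-adjoint elements
with $A=A^{0}$, on which the trace form is nondegenerate. Hence $N^{\perp}$
and $N$ are nondegenerate. Formula \eqref{form} also shows that
$(\Xi z')^{0}=0$ for $z'\in N$. Decomposing a class into its components in
$N_{\Q}^{\perp}$ and $N_{\Q}$, we obtain (3).

Let $A=\Xi z$. Lemmas~\ref{kv} and~\ref{tq} and the identity \eqref{id} give
\begin{align*}
\tr A&=-4z\cdot P_{n-1}(t,-2t,-2s),\\
\tr(\sigma A)&=z\cdot\bigl(3P_{n-1}(t,t,-2t,s)-P_{n-1}(t,t,s)\bigr)
=2z\cdot\xi.
\end{align*}
Since $\frac{2}{1+2s}+\frac{1}{1-s}=\frac{3}{(1+2s)(1-s)}$, the difference of
these traces is $-6z\cdot\eta$. By \eqref{trs} it is also
$3\tr_{\omega}A_{V}$. This proves \eqref{c1}. For $n=2m$, Lemma~\ref{kv}
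gives $\kappa^{\vee}f=0$ and $\kappa^{\vee}(xu^{m})=xs^{m-1}$ for
$x\in H_{X}$. So \eqref{c2} follows from Lemma~\ref{par}.

Thus the map in (2) takes values in the stated group. Its second component is
surjective onto $N^{\vee}$, because $N$ is a primitive sublattice of a
unimodular lattice. The kernel $N^{\perp}$ of that component maps bijectively
onto the group of pairs $(A,0)$ satisfying \eqref{c1} and \eqref{c2}. Hence
the map is bijective. It respects the Hodge structures by
Proposition~\ref{th}, since $\gamma$ and $\kappa$ are algebraic
correspondences.
\end{proof}

Let $I\subset H^{2n-2}(Y)$ be the image of the Gysin map from
$H^{2n-4}(Y_{\infty})$.

\begin{theorem}\label{quot}
For every $n\geq2$, the map $z\mapsto(\Xi z)_{V}$ induces an injective
homomorphism of Hodge structures
$$
\bigl(H^{2n-2}(Y,\Z)/I\bigr)_{\mathrm{free}}\longrightarrow\Herm(H_{V}).
$$
Its image consists of the elements for which $\tr_{\omega}$ is even, and its
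cokernel is $\Z/2\Z$. The part orthogonal to $\eta$ is mapped isomorphically
onto the part of trace $0$.
\end{theorem}
\begin{proof}
We first determine the image. By \eqref{c1}, its elements have even trace.
The identity has trace $d$, which is odd by \eqref{rk}. So the elements of
even trace form a subgroup of index $2$. Let $A'$ belong to this subgroup. It
suffices to show that $A'$ lies in the image over each of the rings $\Z[1/3]$
and $\Z_{(3)}$. Note that $t$ is indivisible in $H^{2}(X)$, because $X$
contains a line.

With $e_{k}=P_{k}(1,-2)$ we have
$\eta=e_{n-1}s^{n-1}-e_{n-2}ts^{n-2}+\cdots$ and $e_{n-1}=1-2e_{n-2}$. So
$\eta$ is indivisible in $N$, and after subtracting an element of the image
we may assume that $\tr_{\omega}A'=0$. Over $\Z[1/3]$, the pair with
$A_{X}=0$, $A_{V}=A'$ and $\lambda=0$ satisfies \eqref{c1} and \eqref{c2}.
Over $\Z_{(3)}$, the condition \eqref{c2} disappears, and $A'$ lifts to
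$\Herm(M)\otimes\Z_{(3)}$ by Lemma~\ref{alg}(3). Modulo $3$ we have
$$
\xi\equiv s^{n-1}+2ts^{n-2}+\cdots,\qquad
\eta\equiv ns^{n-1}+2(n-1)ts^{n-2}+\cdots.
$$
These classes are linearly independent in $N/3N$, so \eqref{c1} can be solved
for $\lambda$. This determines the image.

Next we determine the kernel. The planes parametrized by $Y_{\infty}$ lie in
the subvariety $\{F(x)=F(y)=0\}$ of $W$. On this subvariety $\sigma\times1$
is homotopic to the identity through the maps
$[x:y]\mapsto[e^{i\vartheta}x:y]$. For $z\in I$ we therefore have
$\sigma\,\Xi z=\Xi z$, that is, $(\Xi z)_{V}=0$. It remains to show that $I$
has the same rank as the kernel.

Set $r'=\frac12r(r+1)+r$ for even $n$, and $r'=\frac12r(r-1)$ for odd $n$. By
Theorem~\ref{mt}, we have $b_{2n-2}(Y)=d^{2}+r'+n-2$. So the kernel has rank
$r'+n-2$. The Fano variety $Z_{\infty}$ of lines on $X$ is nonsingular of
dimension $2n-4$ \cite{ak}, and by \cite[Theorem~6.1]{gs} its middle Betti
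number is
$$
b_{2n-4}(Z_{\infty})=r'+\lfloor n/2\rfloor-1.
$$
Let $\psi:Y_{\infty}\to Z_{\infty}$ be the natural $\PP^{1}$-bundle, and let
$i:Y_{\infty}\to Y$ be the inclusion. The divisor $Y_{\infty}$ has the
equation $F(v)=0$. So its class is $3s$, which has degree $-3$ on the fibers
of $\psi$. Thus $i_{*}\psi^{*}$ multiplies the intersection form on
$H^{2n-4}(Z_{\infty},\Q)$ by $-3$, and it is injective. Its image is killed
by the push-forward to the Grassmannian $\mathbf{G}$ of lines in $\PP$.

On the other hand, for $g\in H^{2n-6}(\mathbf{G})$ the class
$i_{*}(t\psi^{*}g)$ pushes forward to
$$
g\cdot[Z_{\infty}]=9st(2s+t)(s+2t)g.
$$
Here $H^{*}(\mathbf{G})$ is the ring of symmetric polynomials in $s,t$ modulo
$P_{n+1}(s,t)$ and $P_{n+2}(s,t)$. Since $st$ does not divide $P_{n+1}(s,t)$,
the product is nonzero for $g\neq0$. The rank of $H^{2n-6}(\mathbf{G})$ is
$\lfloor(n-1)/2\rfloor$. Hence the rank of $I$ is at least
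$b_{2n-4}(Z_{\infty})+\lfloor(n-1)/2\rfloor=r'+n-2$, as required. The last
assertion follows from \eqref{c1}.
\end{proof}

\begin{remark}
For even $n$, the lattice $H_{V}=H^{n+1}(V,\Z)$ is unimodular and symplectic,
so $\Herm(H_{V})=(\bigwedge^{2}H^{n+1}(V,\Z))^{G}$. For $n=2$ we have
$I=\sum_{L}\Z L^{+}$ and $d=5$, and $-\eta$ is the Pl\"{u}cker class. The
endomorphism $A'\mapsto A'-(\tr_{\omega}A')\cdot1$ of $\Herm(H_{V})$ then has
determinant $-4$, takes values of even trace, and is the identity on the part
of trace $0$. By Theorem~\ref{quot}, it defines an injection as in
\eqref{ik}, with cokernel $\Z/2\Z$ and bijective on the primitive parts.
\end{remark}

\section{N\'{e}ron-Severi lattices}\label{ns}
In this section $n=2$. The Hodge structures on $N^{\vee}$ and $\End(H_{X})$
are then of type $(0,0)$. Hence, for every nonsingular cubic surface,
$\NS(Y)$ is the lattice of those pairs $(A,\lambda)$ in Theorem~\ref{mt} for
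which $A_{V}$ is an endomorphism of Hodge structures.

\begin{theorem}\label{pic}
The set of ranks of $\NS(Y)$, for all nonsingular cubic surfaces $X$, is
$$
\{28,\ 29,\ 30,\ 32,\ 34,\ 37,\ 38,\ 44\}.
$$
Each value is taken on a subset of the moduli space which is dense in the
classical topology.
\end{theorem}
\begin{proof}
Let $K=\Q(\omega)$ and $H=H_{V,\Q}$. We use the following facts from
\cite[Section~2]{act}. The cup product gives the $K$-vector space $H$ a
Hermitian form of signature $(4,1)$. The Hodge decomposition of
$H\otimes_{K}\C$ is $\ell\oplus\ell^{\perp}$ for a negative line $\ell$. The
period map identifies the moduli space of framed nonsingular cubic surfaces
with an open dense subset of the ball of negative lines. By
Theorem~\ref{quot}, the rank of $\NS(Y)$ is $27$ plus the dimension over $\Q$
of the space of self-adjoint $K$-endomorphisms of $H$ which preserve $\ell$.

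Let $H'\subset H$ be the smallest $K$-subspace with
$\ell\subset H'\otimes_{K}\C$. Its orthogonal complement is positive
definite, of some dimension $k\leq4$. By minimality, a self-adjoint
endomorphism preserving $\ell$ preserves $H'$, and hence $H'^{\perp}$. Its
restriction to $H'^{\perp}$ is an arbitrary self-adjoint endomorphism, which
contributes $k^{2}$ to the dimension. As in Zarhin's argument for K3 surfaces
\cite{z}, the $K$-endomorphisms of $H'$ preserving $\ell$ form a number
field, since by minimality they act faithfully on $\ell$. The self-adjoint
ones form a subfield $K_{0}$, of some degree $e$, which does not contain
$\theta$. As $H'$ is a vector space over $K_{0}K$, we obtain
\begin{equation}\label{rho}
\operatorname{rank}\NS(Y)=27+k^{2}+e,\qquad 0\leq k\leq4,\quad e\mid5-k.
\end{equation}
These numbers are exactly the listed ones.

Conversely, fix $k$ and $e$ as in \eqref{rho}, and set $m=(5-k)/e$. Choose a
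totally real field $K_{0}$ of degree $e$, and $a\in K_{0}$ which is negative
at exactly one real place. Let $K'=K_{0}K$, and give $H'=K'^{m}$ the
Hermitian form
$$
\mathrm{Tr}_{K'/K}(ax_{1}\bar{y}_{1}+x_{2}\bar{y}_{2}+\dots+x_{m}\bar{y}_{m}),
$$
of signature $(4-k,1)$. Hermitian spaces over $K$ are classified by their
signature and their discriminant modulo norms \cite{lan}. So we obtain a
space isometric to $H$ by adding a suitable positive definite space if $k>0$,
and by scaling the form by a positive rational number if $k=0$.

Let $H'_{1}\subset H'\otimes_{K}\C$ be the eigenspace of $K'$ on which $a$ is
negative, and take a very general negative line $\ell\subset H'_{1}$. By
countability, a $K$-subspace whose complexification contains $\ell$ has
complexification containing $H'_{1}$. Likewise, a $K$-endomorphism of $H'$
preserving $\ell$ is scalar on $H'_{1}$. The eigenspaces of $K'$ are
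conjugate over $K$, so such a subspace contains $H'$ and such an endomorphism
belongs to $K'$. Thus $\ell$ has the invariants $k$ and $e$.

The unitary group of $H$ preserves these invariants, and it is dense in
$U(4,1)$ by the Cayley transform. The orbit of $\ell$ is therefore dense in
the ball, and it meets the image of the period map in a dense subset.
\end{proof}

\end{document}
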